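\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\BG}{\mathbf G}
\newcommand{\BE}{\mathbf E}
\newcommand{\BR}{\mathbf R}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
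\DeclareMathOperator{\mes}{mes}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical smoothness of the metric]
{Periodic magnetic waveguides in dimension two:
the critical smoothness of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the periodic magnetic Schr\"odinger operator with a real
metric $\om^2\BG$, $\det\BG=1$, in a smooth simply connected planar
waveguide. Earlier theorems on the absolute continuity of its spectrum
require $\nabla\om\in L^2$. Under mild conditions on the magnetic field
we prove absolute continuity for $\om\in H^s$, $s>1/2$, and for
$\om\in W^{1,1}$. The same holds in the whole plane. For waveguides both
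results are sharp: we give an explicit operator in a straight strip,
with bounded piecewise smooth coefficients, which has an eigenvalue.
Its factor $\om$ belongs to $BV$ and to $H^s$ for all $s<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

A periodic elliptic operator of second order is expected to have purely
absolutely continuous spectrum, as long as its coefficients are not too
rough (see \cite{Kuch}). For $-\Delta+V$ this goes back to L.~Thomas
\cite{Th}. In dimension three some smoothness is indispensable, as
N.~Filonov's example \cite{Fil} shows. This paper is about the amount of
smoothness needed in dimension two, for the operator
\begin{equation}\label{ham:eq}
H=(-i\nabla-\ba)\cdot\om^2\BG(-i\nabla-\ba)+V,\qquad \det\BG=1,
\end{equation}
with real periodic coefficients.

In the plane, absolute continuity was proved by M.~Birman and T.~Suslina
\cite{BS} for a constant metric and by A.~Morame \cite{M} for a smooth
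one. P.~Kuchment and S.~Levendorski\u\i{} \cite{KL} noticed that
isothermal coordinates remove the matrix $\BG$. Simply connected
waveguides were treated by A.~Sobolev and J.~Walthoe \cite{SW},
E.~Shargorodsky and A.~Sobolev \cite{SS}, T.~Suslina and R.~Shterenberg
\cite{SuSh}, and R.~Shterenberg \cite{Sh1}.

The scalar factor $\om$ survives every change of variables. Our starting
point, \cite[Theorems 2.6, 2.9]{SS}, assumes that both $\om$ and
$\BG\nabla\om$ are in $W^{1,q}$, $q>1$. The weakest published condition
known to us is that $\om\in H^1$ and $|\nabla\om|^2$ is infinitesimally
form bounded. It is due to R.~Shterenberg \cite{Sh2} and L.~Danilov; see
the survey in the introduction to \cite{Dan}. For measurable metrics and
$\ba=0$, X.~Fu and Z.~Huang \cite{FH} have recently shown that
eigenvalues in the whole space are absent generically. Since
\eqref{ham:eq} makes sense for every $\om$ lying between two positive
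constants, one would like to drop the smoothness of $\om$ altogether.

We show that for waveguides this is impossible, and we locate the
threshold. The spectrum is absolutely continuous if $\om\in H^s$ with
$s>1/2$, or if $\om\in W^{1,1}$ (Theorem \ref{ac:thm}). Such $\om$ need
not be continuous. On the other hand, arbitrarily small jumps of $\om$
across two straight lines can produce an eigenvalue
(Theorem \ref{ex:thm}). Thus $1/2$ is the critical Sobolev exponent, and
$W^{1,1}$ cannot be replaced by $BV$. In exchange for the rough $\om$ we
ask more of the magnetic field and of the boundary than \cite{SS} does;
see Remark \ref{scope:rem}.

We use Thomas's complex quasi-momentum, the isothermal coordinates of
\cite{SS} and the reflection of \cite{SW}. After these reductions the
usual next step is a resolvent estimate. We replace it by a nonlinear
argument, because our classes of $\om$ are supercritical with respect to
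scaling. A Floquet solution of large growth rate is converted into a
solution $w$ of a $\C^2$-valued Beltrami system. As the metric is real,
the large coefficients of this system act in the same way on all real
linear combinations of the components of $w$. Averaging over these
combinations gives a function comparable with $\log|w|$ which is
subharmonic up to the magnetic field and small errors. A compactness
argument then produces a periodic solution of a $\bar\p$-equation that
has none.

Several ingredients have well-known origins. The passage from a real
equation in divergence form to a Beltrami equation, with a positive
solution used to remove lower order terms, is classical; see \cite{Al},
\cite{AP}, and \cite{LS} for approximate stream functions. Our
factorisation of $w$ is a vector version of the Bers--Vekua similarity
principle \cite{Ve}. The gain from averaging over the large parameter is
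an idea of B.~Haberman and D.~Tataru \cite{HT}.

Section \ref{main:sect} states the results. Section \ref{prelim:sect}
reduces Theorem \ref{ac:thm} to a statement on a torus. The Beltrami
system is derived in Section \ref{belt:sect}, and the proof is finished
in Section \ref{proof:sect}. Section \ref{ex:sect} contains the example
and can be read independently. Two general facts on first order systems
are proved in Section \ref{gen:sect}.

\section{Main results}\label{main:sect}

\subsection{Notation}
\textsl{Domains.} We write $\bx=(x,y)$ and $z=x+iy$, and fix
$\alpha\in(0,1)$. A \textsl{waveguide} is the domain $\Omega$ between
two disjoint simple $C^{1+\alpha}$-curves, each invariant under the
shift by $2\pi\be_1$. The letter $\Lambda$ stands for $\Omega$, with the
lattice $2\pi\Z\times\{0\}$, or for $\R^2$, with the lattice
$(2\pi\Z)^2$. The quotient of $\Lambda$ by its lattice is $\Upsilon$.

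\textsl{Coefficients.} A signed measure $\varrho$ has \textsl{growth}
$\gamma$ if $|\varrho|(D)\le Cr^\gamma$ for all discs $D$ of radius
$r\le1$. All coefficients are real and periodic, and we always assume the
following.
\begin{itemize}
\item $\BG\in C^\alpha(\overline\Lambda)$ is a positive definite
symmetric matrix with $\det\BG=1$, and $0<c\le\om\le C$.
\item $\ba\in L^p(\Upsilon)$ for some $p>2$.
\item The weight $\mu$ is positive a.e.\ and lies in $L^p(\Upsilon)$ for
some $p>1$.
\item $V$ is a signed measure on $\overline\Lambda$ of some growth
$\gamma>0$.
\end{itemize}
The last condition admits potentials in $L^p$ and $L^p$-densities on
curves, $p>1$. In particular it covers the $\delta$-potentials and the
third boundary condition of \cite{SS}.

\textsl{Operators.} Such a measure is infinitesimally form bounded by
the trace inequality \cite[\S1.4]{Maz}. Hence, as in
\cite[Lemma 2.4]{SS}, the form
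\begin{equation}\label{form:eq}
h[u]=\int_\Lambda\om^2\,\BG(\nabla-i\ba)u\cdot
\overline{(\nabla-i\ba)u}\,d\bx+\int_{\overline\Lambda}|u|^2\,dV
\end{equation}
is closed and semibounded in $L^2(\Lambda,\mu\,d\bx)$ on each of the
domains $H^1(\R^2)$, $H^1_0(\Omega)$, $H^1(\Omega)$. The corresponding
operators are $H_F$, $H_D$, $H_N$. Throughout, the dot denotes the
bilinear product.

We use the following standard result of Floquet theory (see \cite{Kuch}
and \cite[\S\S2, 3]{SS}). It applies equally on a cylinder.

\begin{prop}\label{floquet:prop}
These operators have no singular continuous spectrum. An eigenvalue of
the operator is an eigenvalue of its Floquet fibre for every complex
value of the quasi-momentum.
\end{prop}

\subsection{Results}
The magnetic field is the distribution
$B=\curl\ba=\p_xa_2-\p_ya_1$ in $\Lambda$.

\begin{defn}
The field $B$ is \textsl{admissible} if it is a measure of growth $1$.
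It is \textsl{regular} if it is the sum of a function in
$L^p(\Upsilon)$, $p>2$, and finitely many H\"older densities on simple
closed $C^{1+\alpha}$-curves in $\Upsilon$.
\end{defn}

Regular fields are admissible. So are functions in $L^2(\Upsilon)$ and
bounded densities on Lipschitz arcs.

\begin{thm}\label{ac:thm}
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\om\in H^s(\Upsilon)$ for some $s>1/2$, and $B$ is
admissible;
\item[(ii)] $\om\in W^{1,1}(\Upsilon)$, and $B$ is regular.
\end{itemize}
Then the spectra of $H_D$, $H_N$ and $H_F$ are absolutely continuous.
\end{thm}

For $1<q\le2$ one has $W^{1,q}\cap L^\infty\subset H^s$ for all $s<q/2$.
So, by (i), the condition of \cite{SS} on $\BG\nabla\om$ can be deleted
for admissible fields. Case (i) also covers all H\"older exponents
above $1/2$.

\begin{thm}\label{ex:thm}
Let $\Omega=\R\times(-2,2)$, $\BG=\mathbf I$, $\mu=1$ and $\e>0$. There
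are real $2\pi$-periodic functions $\om$, $\ba$, $V$, which are
$C^\infty$ up to the boundary in each of the four layers $j<y<j+1$, such
that $|\om-1|<\e$, the field $B$ is regular, and $0$ is an eigenvalue of
$H_D$. The same is true for $H_N$.
\end{thm}

This $\om$ belongs to $BV(\Upsilon)$ and to $H^s(\Upsilon)$ for all
$s<1/2$. All the other hypotheses of both parts of
Theorem \ref{ac:thm} are fulfilled.

\begin{rem}\label{scope:rem}
Theorem \ref{ac:thm} does not contain the results of
\cite{SS,Sh1,Sh2}. For smoother $\om$ they allow every $\ba\in L^p$,
$p>2$, and less regular boundaries. We do not decide the endpoint
$s=1/2$, and we do not claim that Theorem \ref{ac:thm} is sharp
for $H_F$.
\end{rem}

\section{Preliminary conclusions}\label{prelim:sect}

\subsection{A problem on the torus}
Let $\T=\R^2/\Gamma$, and let $\Gamma^*$ be the set of $\xi\in\R^2$ for
which $e^{i\xi\cdot\bx}$ is $\Gamma$-periodic. We assume that
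$\be_2\in\Gamma^*$. Integrals and norms with no indicated domain are
taken over $\T$. We denote by $\CG$ the periodic Green function, so that
$\Delta(\CG*f)$ is $f$ minus its mean. Put $\nabla_K=\nabla+K\be_1$.

\begin{thm}\label{torus:thm}
Let $c\le\sigma\le C$ and $V\in L^\infty(\T)$. Let $\ba\in L^2(\T)$ be
real, with $\dv\ba=0$, with $B=\curl\ba$ a measure of growth $1$, and
with mean value outside $\Gamma^*$. Suppose that either
\begin{itemize}
\item[(i)] $\sigma\in H^s(\T)$ for some $s>1/2$, or
\item[(ii)] $\sigma\in W^{1,1}(\T)$ and $\ba\in L^\infty(\T)$.
\end{itemize}
Then for some positive integer $K$ the problem
\begin{equation}\label{K:eq}
\int\sigma(\nabla_K-i\ba)u\cdot(\nabla_{-K}+i\ba)\phi+\int Vu\phi=0,
\qquad\forall\phi\in H^1(\T),
\end{equation}
has no nonzero solution $u\in H^1(\T)$.
\end{thm}

We record a simple fact. Let $\varrho$ be a measure on $\T$ of growth
$\gamma\le1$, and let $0<\kappa<\gamma$. By H\"older's inequality,
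\[
\Bigl(\int\frac{d|\varrho|(\bx')}{|\bx-\bx'|}\Bigr)^p
\le C\int\frac{d|\varrho|(\bx')}{|\bx-\bx'|^{p-\kappa(p-1)}}.
\]
Hence $\nabla\CG*\varrho\in L^p$ for some $p>2$, and for all $p<\infty$
if $\gamma=1$. Also $\CG*|\varrho|$ is bounded. In particular
$\ba\in L^4$ in Theorem \ref{torus:thm}.

\subsection{Reduction of Theorem \ref{ac:thm} to
Theorem \ref{torus:thm}}
By Proposition \ref{floquet:prop} we must exclude eigenvalues. Suppose
there is one. Subtracting a multiple of $\mu\,d\bx$ from $V$, we make it
zero, and then the weight plays no further role. In case (i) we may take
$s<1$.

\textsl{Isothermal coordinates.} By \cite[Theorems 4.1, 4.2 and
Lemma 4.3]{SS} there is a $C^{1+\alpha}$-diffeomorphism $\mathbf f$ of
$\overline\Omega$ onto $\R\times[0,\pi]$, or of $\R^2$ onto itself,
which turns the lattice translations into the translations of another
lattice and satisfies
$D\mathbf f\,\BG\,D\mathbf f^T=(\det D\mathbf f)\mathbf I$. It takes
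\eqref{form:eq} to a form of the same kind with the scalar metric
$\sigma=\om^2\circ\mathbf f^{-1}$. Here $\ba$ is transformed as a
$1$-form, and $V$, $B$ as measures. Since $\mathbf f$ is bi-Lipschitz
and of class $C^{1+\alpha}$, all our hypotheses are preserved. In the
case of the plane, a rotation and a dilation ensure that
$\be_2\in\Gamma^*$.

\textsl{Reflection.} In the case of the strip, extend $\sigma$ and $a_1$
evenly in $y$, extend $a_2$ oddly, and add to $V$ its mirror image. The
odd (for $H_D$) or even (for $H_N$) extension of the eigenfunction is an
eigenfunction on the cylinder $\R\times(\R/2\pi\Z)$. Even reflection
preserves $H^s$ and $W^{1,1}$. The new magnetic field is the odd
extension of $B$, with no mass on the lines $y=0,\pi$. Indeed, testing
it with $\phi$ amounts to testing the old field with
$\phi(x,y)-\phi(x,-y)$, which vanishes on these lines and can be cut off
near them.

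\textsl{Gauge.} In all cases the coefficients now live on a torus $\T$.
A gauge transformation with a periodic phase in $W^{1,p}$, $p>2$, makes
$\dv\ba=0$. Then $\ba$ is a constant plus the rotated gradient of
$\CG*B$. If $B$ is regular, then $\ba$ is bounded, by the classical
bound for the gradient of a single layer potential with H\"older
density.

Choose $k_0\in\R$ so that the mean of $\ba-k_0\be_1$ is not in
$\Gamma^*$, and call this field $\ba$. Apply
Proposition \ref{floquet:prop} with the quasi-momentum $(k_0-iK)\be_1$.
We find that \eqref{K:eq}, with the measure $V$, has a nonzero solution
for every $K$.

\textsl{Reduction to bounded $V$.} Let $\psi\ge0$ be the ground state of
$-\dv\sigma\nabla+V$ on $\T$, with eigenvalue $E_0$. Since $V$ is a
constant plus the divergence of an $L^p$-field with $p>2$, the function
$\psi$ is continuous and strictly positive \cite{Se}. Then $(V-E_0)\psi$
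is again a measure of positive growth, and Meyers' theorem \cite{Me}
gives $\psi\in W^{1,p}$ for some $p>2$. Thus $\psi^{\pm1}$ are
multipliers in $H^1$. Substituting $\psi u$, $\psi\phi$ for $u$, $\phi$
in \eqref{K:eq} replaces $\sigma$ by $\sigma\psi^2$ and $V$ by the
bounded function $E_0\psi^2$. The spaces $H^s\cap L^\infty$ and
$W^{1,1}\cap L^\infty$ are algebras containing $\psi$. So we have a
contradiction with Theorem \ref{torus:thm}. \qed

\section{Reduction to a Beltrami system}\label{belt:sect}

In Sections \ref{belt:sect} and \ref{proof:sect} the hypotheses of
Theorem \ref{torus:thm} hold, and we suppose that \eqref{K:eq} has a
nonzero solution $u$ for every positive integer $K$. We always take $K$
large. The constants $c$, $C$ and those implied by $\lesssim$, $\asymp$
do not depend on $K$, and $o(1)$ refers to $K\to\infty$.

By Kato's inequality, $e^{Kx}|u|$ is a subsolution for
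$-\dv\sigma\nabla-\|V\|_\infty$. The De Giorgi--Moser bound on discs of
radius $1/K$ gives $\|u\|_\infty\lesssim K\|u\|_2$. So we can normalise
$u$ in such a way that
\begin{equation}\label{norm:eq}
\|u\|_\infty=1,\qquad \mes\{|u|\ge c/K\}\ge cK^{-2}.
\end{equation}

\subsection{Choice of $K$}
Let $\sigma_0$, $\ba_0$, $B_0$ be the convolutions of $\sigma$, $\ba$,
$B$ with a smooth, even, nonnegative mollifier at a scale $h\asymp1/K$.
Put
\begin{gather*}
L=1+\|\ba_0\|_\infty,\qquad \ell=\tfrac12\log\sigma_0,\qquad
\nu=\frac{\sigma_0-\sigma}{\sigma_0+\sigma},\\
\vk=K|\sigma-\sigma_0|+|\nabla\sigma_0|,\qquad
q=e^{-2iKy}(K\nu+\bar\p\ell).
\end{gather*}
Then $|\nu|\le k<1$ with $k$ independent of $K$, and
$K|\nu|+|q|\lesssim\vk\lesssim K$.

\begin{lem}\label{choice:lem}
We have $\sigma,\ba\in H^{1/4}$ and
\begin{equation}\label{a0:eq}
L\lesssim\log K,\quad\|\ba-\ba_0\|_2\lesssim K^{-1/2},\quad
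\|\nabla\ba_0\|_2\lesssim K^{1/2},\quad\|B_0\|_1\lesssim1.
\end{equation}
Moreover, there are $t\in(0,1/2)$ and a sequence of integers
$K\to\infty$, with scales $h\asymp 1/K$ and numbers $\theta=\theta_K$,
such that
\begin{gather}
\|\vk\|_2\le\theta K^{1/2},\qquad\theta\ge K^{-0.05},\qquad
\theta L\to0,\label{theta:eq}\\
q=q'+q'',\qquad\|q'\|_{H^{-t}}\log K\to0,\qquad\|q''\|_1\to0,
\label{q:eq}
\end{gather}
where $q',q''\in L^\infty$.
\end{lem}

\begin{proof}
The growth condition gives $\|B_0\|_1\lesssim1$,
$\|B_0\|_\infty\lesssim h^{-1}$ and
\[
|\ba_0(\bx)|\lesssim1+\int\frac{d|B|(\bx')}{h+|\bx-\bx'|}
\lesssim\log\frac1h .
\]
So $\|B_0\|_2^2\lesssim h^{-1}$ for all small $h$, whence
$\sum_{|\xi|\le R}|\hat B(\xi)|^2\lesssim R$. As
$|\hat\ba(\xi)|=|\hat B(\xi)|/|\xi|$ for $\xi\neq0$, we obtain
\eqref{a0:eq} and $\ba\in H^{1/4}$. In both cases $\sigma\in H^{1/4}$,
since $W^{1,1}\cap L^\infty\subset H^{1/4}$.

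In case (i) we may assume $s\le0.55$. Let $h=2^{-n}$ and
$2^n\le K<2^{n+1}$. Then $\|\vk\|_2\lesssim K^{1-s}$, so
\eqref{theta:eq} holds with $\theta=CK^{1/2-s}$. Fix $t\in(1-s,1/2)$.
For $f\in L^2$,
\[
2^{-n}\sum_K\|e^{-2iKy}f\|_{H^{-t}}^2\lesssim
\|f\|_2^2\,\sup_\xi\,2^{-n}\sum_K(1+|\xi_2-2K|)^{-2t}
\lesssim2^{-2nt}\|f\|_2^2 .
\]
Apply this to $2^n\nu$ and $\bar\p\ell$, which do not depend on $K$ in
the given range. For at least one $K$ in this range we get
$\|q\|_{H^{-t}}\lesssim K^{1-s-t}$. Take $q'=q$.

In case (ii) let $h=1/K$. Now $L\lesssim1$. We have
$K\|\sigma-\sigma_0\|_1\to0$, because this quantity is
$O(\|\nabla\sigma\|_1)$ and tends to zero for smooth $\sigma$. So $\vk$
converges in $L^1$. As $\vk/K$ is bounded and tends to zero in measure,
$\|\vk\|_2^2=o(K)$. This gives \eqref{theta:eq}. Further,
$K\nu+\bar\p\ell\to\bar\p\sigma/(2\sigma)$ in $L^1$. Approximate the
limit in $L^1$ by trigonometric polynomials $f_K$ with frequencies
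$|\xi|\le K^{0.1}$. Then $\|f_K\|_2\lesssim K^{0.1}$, and \eqref{q:eq}
holds with $q'=e^{-2iKy}f_K$ and $t=1/4$.
\end{proof}

From now on $K$ runs through this sequence.

\subsection{A weighted Hardy inequality}
Put
\[
\lambda=K^{-0.55},\quad\e=K^{-1/\lambda},\quad
M=(|u|^2+\e^2)^{1/2},\quad W=\frac{|\nabla_Ku|^2+K^2\e^2}{M^2}.
\]
For $\phi\in C^\infty(\T)$ write $g=u\phi$ and
$\CN=\|M\nabla_{-K}\phi\|_2$.

\begin{lem}\label{hardy:lem}
With $r=K^{-0.44}$,
\[
r^{-1}\|g\|_2+\|\nabla g\|_2+\|W^{1/2}M\phi\|_2\lesssim\CN .
\]
In particular, $\|\phi\nabla_Ku\|_2\lesssim\CN$.
\end{lem}

\begin{proof}
Test \eqref{K:eq} with $\bar u|\phi|^2$. Since
\[
(\nabla_{-K}+i\ba)(\bar u|\phi|^2)
=|\phi|^2\,\overline{(\nabla_K-i\ba)u}
+2\bar u\re(\bar\phi\nabla_{-K}\phi),
\]
we get $\|\phi\nabla_Ku\|_2\lesssim\CN+\|(1+|\ba|)g\|_2$. Now
$\nabla g=\phi\nabla_Ku+u\nabla_{-K}\phi$, and $|\ba|^2\in L^2$ is
infinitesimally form bounded. Hence
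$\|\nabla g\|_2+\|\phi\nabla_Ku\|_2\lesssim\CN+\|g\|_2$. Also
$\e^2(\|\nabla\phi\|_2^2+K^2\|\phi\|_2^2)
=\e^2\|\nabla_{-K}\phi\|_2^2\le\CN^2$. So the function
$\tilde g=M|\phi|\ge|g|$ satisfies
\begin{equation}\label{cacc:eq}
\int\bigl(|\nabla g|^2+|\nabla\tilde g|^2+W\tilde g^2\bigr)
\lesssim\CN^2+\|\tilde g\|_2^2 .
\end{equation}
By the Cauchy--Schwarz inequality $W^{1/2}\ge K+\p_x\log M$. Since
$\e\le M\le2$, almost every horizontal segment $I$ of length $r$
satisfies
\[
\int_IW^{1/2}dx\ge Kr-\log(2/\e)\ge Kr/2,
\qquad\text{so}\qquad\int_IW\,dx\ge K^2r/4\ge1/r .
\]
Therefore
\[
\int_I\tilde g^2\le2r\min_I\tilde g^2+2r^2\int_I|\p_x\tilde g|^2
\le2r^2\int_I\bigl(W\tilde g^2+|\p_x\tilde g|^2\bigr).
\]
Averaging over all translates of $I$ gives the same inequality on $\T$.
It allows us to absorb the last term of \eqref{cacc:eq}, and the lemma
follows.
\end{proof}

\subsection{An approximate conjugate function}
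Let $\bb=\sigma_0\ba_0$. By Lemma \ref{choice:lem},
\begin{equation}\label{b:eq}
\|\sigma\ba-\bb\|_2\lesssim K^{-1/2},\qquad
\|\nabla\bb\|_2\lesssim K^{1/2},\qquad
\|\bb\|_\infty+\|\bb\|_{H^{1/4}}\lesssim L .
\end{equation}
Put $\BZ=\sigma(\nabla_K-i\ba)u-i\bb u$. From \eqref{K:eq},
\begin{equation}\label{source:eq}
-\int\BZ\cdot\nabla_{-K}\phi
=i\int(\sigma\ba-\bb)\cdot\phi\nabla_Ku
+\int(\sigma|\ba|^2+V)g+i\int\bb\cdot\nabla g .
\end{equation}
Let $\beta$ be the least constant such that the modulus of
\eqref{source:eq} is at most $\beta\CN$ for all $\phi$. By
Lemma \ref{hardy:lem} the first two terms on the right are
$O(K^{-1/2}\CN)$ and $O(r\CN)$. The third is bounded by
$C\|\bb\|_{H^{1/4}}\|g\|_{H^{3/4}}\lesssim Lr^{1/4}\CN$. Thus
\begin{equation}\label{crude:eq}
\beta\lesssim K^{-0.1}.
\end{equation}
This bound will be improved in Lemma \ref{fine:lem}.

By the Riesz theorem there is a vector field $\BE$ with
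$\|\BE/M\|_2=\beta$ and $\nabla_K\cdot(\BZ-\BE)=0$. Write
$(X_1,X_2)^\perp=(X_2,-X_1)$. The symbol $i\xi+K\be_1$ never vanishes,
so Fourier series give $v_*\in H^1(\T)$ with
\begin{equation}\label{vstar:eq}
\BZ-\BE=(\nabla_Kv_*)^\perp .
\end{equation}
Lemma \ref{hardy:lem} with $\phi=1$ shows that $\|\BZ\|_2\lesssim K$.
Hence $\|v_*\|_2\le K^{-1}\|\nabla_Kv_*\|_2\lesssim1$. Finally, with
$\ba_0=(a_{01},a_{02})$, define $v\in H^1(\T)$ by
\begin{equation}\label{v:eq}
v_*=v-iK^{-1}(a_{01}v-\sigma_0a_{02}u).
\end{equation}
Again $\|v\|_2\lesssim1$. The purpose of this correction is to make $u$
and $v$ feel the same magnetic potential.

\subsection{The system}
We now regard $u$ and $v$ as $\R^2$-valued functions. Multiplication by
the imaginary unit in the formulas above becomes the rotation $J$
of $\R^2$ by $\pi/2$. From here on $i$ is the imaginary unit of
$\C^2=\R^2+i\R^2$, and the bar is the conjugation in $\C^2$. Put
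\begin{gather*}
\CD=(\CD_1,\CD_2)=\nabla-\ba_0J,\qquad
\CD_z=\tfrac12(\CD_1-i\CD_2),\qquad
\CD_{\bar z}=\tfrac12(\CD_1+i\CD_2),\\
f=e^{\ell}u+ie^{-\ell}v,\qquad w=e^{-iKy}f\in H^1(\T;\C^2).
\end{gather*}
Then $|w|\asymp|u|+|v|$ and $\|w\|_2\lesssim1$. The real and imaginary
parts of the identity $\nabla f-iK\be_2f=e^{iKy}\nabla w$ give
\begin{equation}\label{dev:eq}
|\nabla_Ku-K(u,-v/\sigma_0)|+|\nabla_Kv-K(v,\sigma_0u)|
\lesssim|\nabla w|+\vk|w| .
\end{equation}

\begin{lem}\label{system:lem}
With $\tilde\nu=e^{-2iKy}\nu$ and $p=-\nu\bar\p\ell$ we have
\begin{gather}
\CD_{\bar z}w=\tilde\nu\,\overline{\CD_zw}+q\bar w+pw+\CE,
\label{system:eq}\\
|\CE|\lesssim|\BE|+|\ba-\ba_0||u|+K^{-1}L|\CD w|+\tau|w|,
\label{error:eq}
\end{gather}
where $\tau=K^{-1}(L\vk+L^2+|\nabla\ba_0|)$ satisfies
$\|\tau\|_2\lesssim K^{-1/2}$.
\end{lem}

\begin{proof}
By \eqref{dev:eq},
\[
K^{-1}\bigl(\nabla_K(a_{01}v-\sigma_0a_{02}u)\bigr)^\perp
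=\sigma_0\ba_0u+\ba_0^\perp v+O\bigl(K^{-1}L|\CD w|+\tau|w|\bigr).
\]
Insert \eqref{v:eq} into \eqref{vstar:eq}. The terms containing
$\bb u=\sigma_0\ba_0u$ cancel, and with $\CD^K=\CD+K\be_1$ we get
\[
\sigma\CD^Ku=(\CD^Kv)^\perp+\BR,
\]
where $|\BR|$ obeys the bound \eqref{error:eq}. Adding $i$ times the
second component to the first gives
$\sigma\CD^K_{\bar z}u+i\CD^K_{\bar z}v=O(|\BR|)$. Substitute
$u=e^{-\ell}(f+\bar f)/2$ and $iv=e^{\ell}(f-\bar f)/2$, and multiply by
$2e^\ell/(\sigma+\sigma_0)$:
\[
\CD^K_{\bar z}f=\nu\,\overline{\CD^K_zf}
+(\bar\p\ell)(\bar f-\nu f)+O(|\BR|).
\]
It remains to note that $\CD^K_{\bar z}f=e^{iKy}\CD_{\bar z}w$ and
$\CD^K_zf=e^{iKy}(\CD_zw+Kw)$. The bound for $\tau$ follows from
Lemma \ref{choice:lem}.
\end{proof}

\section{Proof of Theorem \ref{torus:thm}}\label{proof:sect}

\subsection{Two auxiliary statements}
These statements are proved in Section \ref{gen:sect}. In this
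subsection $\lambda\in[0,1]$, $\delta\in(0,1/2]$ and $\e>0$ are
arbitrary.

Let $e=(\cos\vartheta,\sin\vartheta)$, and let $\lu\,\cdot\,\ru$ be the
mean over $\vartheta\in[0,2\pi]$. For $w\in H^1(\T;\C^2)$ put
\begin{gather*}
m=(|w|^2+\e^2)^{1/2},\qquad F=(w\cdot e,\ \delta\,w\cdot Je,\ \e),\\
\CD F=(\CD w\cdot e,\ \delta\,\CD w\cdot Je,\ 0),\qquad
\bet=\bigl\lu|F|^{\lambda-2}\im(\bar F\cdot\CD F)\bigr\ru .
\end{gather*}
Thus $\bet$ is a real vector field on $\T$.

\begin{prop}\label{key:prop}
Let $w$ satisfy \eqref{system:eq} with $\CE\in L^2$ and scalar
coefficients such that $|\tilde\nu|\le k<1$ and
$|p|+|q|\le C_0\vk$, $\vk\in L^\infty$. Then the following holds, with
constants depending only on $k$ and $C_0$.
\begin{itemize}
\item[(i)] $\curl\bet\in L^1(\T)$, and
\[
m^{-\lambda}\curl\bet\ge(c\lambda-C\delta)\frac{|\CD w|^2}{m^2}
-C\Bigl(\lambda+\delta+\frac\e m\Bigr)\vk^2
-C\frac{|\CE|^2}{\delta m^2}-C|B_0| .
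\]
\item[(ii)] Let $\lambda=0$, $U=\lu\log|F|\ru$ and
$T=\lu|F|^{-2}\bar F\cdot\CD_{\bar z}F\ru$. Then $e^U\asymp m$,
$|\nabla U|\lesssim|\nabla w|/m$, and
\[
\Delta U=\curl\bet+4\re\p T,\qquad
|T-q\,\Theta(w,\e)|\lesssim|p|+\frac{|\tilde\nu||\CD w|+|\CE|}{m}.
\]
Here $\Theta$ is positively homogeneous of degree zero on
$(\C^2\times\R)\setminus\{0\}$, $|\Theta|\le1$, and
$|\nabla\Theta|\lesssim\log(1/\delta)$ on the unit sphere.
\end{itemize}
\end{prop}

The important features of (i) are the small factor in front of $\vk^2$,
and the fact that the constant in front of $|B_0|$ does not depend
on $\delta$.

For $0<t<1/2$ define
\begin{gather*}
\|g\|_*=\sup\Bigl\{\Bigl|\int g\phi\Bigr|:\ \phi\in C^\infty(\T),\
\|\phi\|_{H^t}+\|\phi\|_\infty\le1\Bigr\},\\
[\psi]^2=\iint\frac{\min\{1,|\psi(\bx)-\psi(\bx')|\}^2}
{|\bx-\bx'|^{2+2t}}\,d\bx\,d\bx' .
\end{gather*}
Clearly $\|g\|_*\le\|g\|_1$. On bounded subsets of $L^\infty$ the
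quantity $[\psi]$ is equivalent to the $H^t$-seminorm.

\begin{lem}\label{star:lem}
\begin{itemize}
\item[(i)] If $g\in L^2$ and $\psi\in H^t\cap L^\infty$, then
$\|g\psi\|_*\lesssim\|g\|_{H^{-t}}(\|\psi\|_{H^t}+\|\psi\|_\infty)$.
\item[(ii)] If $\psi\in H^1$, then
$[\psi]\lesssim1+\|\bar\p\psi\|_*$.
\end{itemize}
\end{lem}

\subsection{An estimate for the logarithmic derivative}
We return to $w$, $\lambda$, $\e$ of Section \ref{belt:sect}. Put
\[
\e_1=4^{-1/\lambda}\ge\e,\qquad m_1=(|w|^2+\e_1^2)^{1/2}.
\]

\begin{lem}\label{energy:lem}
We have $\|\nabla w/m_1\|_2+\|\CD w/m_1\|_2\lesssim\theta K^{1/2}$, and
$\|\e_1/m_1\|_2=O(K^{-n})$ for every $n$.
\end{lem}

\begin{proof}
Use Proposition \ref{key:prop}(i) with $\delta$ a small fixed multiple
of $\lambda$. Since $\int\curl\bet=0$, the finite quantity
$I=\int m^{\lambda-2}|\CD w|^2$ satisfies
\[
I\lesssim\int m^\lambda\Bigl(\vk^2+\frac{\e\vk^2}{\lambda m}
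+\frac{|\CE|^2}{\lambda^2m^2}+\frac{|B_0|}\lambda\Bigr).
\]
We make three observations.
\begin{itemize}
\item We have $m^\lambda\le e+e^{1-2/\lambda}m^2$ and
$\|m\|_2\lesssim1$. So $\int m^\lambda|\psi|\lesssim\|\psi\|_1+K^{-2}$
whenever $\|\psi\|_\infty$ is bounded by a fixed power of $K$. This
applies to $1$, $\vk^2$, $\tau^2$ and $B_0$.
\item We have $m^{\lambda-1}\e\le\e^\lambda=K^{-1}\le\lambda$.
\item Since $m\gtrsim M$ and $M\le2$, we have
$m^{\lambda-2}\lesssim M^{-2}$. This handles the first two terms of
\eqref{error:eq}.
\end{itemize}
Consequently
\[
I\lesssim\theta^2K+\lambda^{-2}\bigl(\beta^2+K^{-1}+K^{-2}L^2I\bigr)
+\lambda^{-1}.
\]
Here $\lambda^{-2}K^{-2}L^2\to0$, and
$\lambda^{-2}\beta^2\lesssim K^{0.9}\le\theta^2K$ by \eqref{crude:eq}.
Thus $I\lesssim\theta^2K$. As $|\nabla w|\le|\CD w|+L|w|$, the same
bound holds with $\nabla w$ in place of $\CD w$. The first assertion
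follows, because
$m_1^{-2}\le\e_1^{-\lambda}m_1^{\lambda-2}\le4m^{\lambda-2}$.

Let $\rho=m^{\lambda/2}$. Then
$\|\nabla\rho\|_2\lesssim\lambda K^{1/2}=K^{-0.05}$. By the
Poincar\'e--Sobolev inequality in $L^p$ with $p$ arbitrarily large,
$\rho$ is within $0.1$ of its mean outside a set whose measure is
$O(K^{-n})$ for every $n$. By \eqref{norm:eq}, $\rho\ge0.9$ on a set of
measure at least $cK^{-2}$. So the mean is at least $0.8$. Outside the
exceptional set we get $\rho\ge0.7$, and hence
$\e_1/m_1\le(5/7)^{2/\lambda}$. This proves the second assertion.
\end{proof}

\begin{lem}\label{fine:lem}
We have $\beta\lesssim K^{-1/2}$ and $\|\CE/m_1\|_2\lesssim K^{-1/2}$.
\end{lem}

\begin{proof}
Let $A$ be the set where $|w|<\e_1$ or $|\nabla w|/m_1+\vk\ge c_1K$,
with a small fixed $c_1$. By Lemma \ref{energy:lem} and
\eqref{theta:eq}, $\mes A\lesssim\theta^2/K$. Outside $A$,
\eqref{dev:eq} gives $|\nabla_Ku|\ge K|u|/2$, so that $W\ge K^2/4$.

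Let $\phi$ have $\CN=1$, and let $g=u\phi$. By Lemma \ref{hardy:lem},
$\|g\|_{L^2(\T\setminus A)}\lesssim K^{-1}$. Put $d=LK^{-1/2}$ and split
$g=g_1+g_2$, where $g_1=g\min\{1,d/|g|\}$. Since $\theta L\lesssim1$,
\begin{gather*}
\|g_1\|_2\lesssim K^{-1}+d\,(\mes A)^{1/2}\lesssim K^{-1},\\
\mes\{|g|>d\}\lesssim\mes A+(Kd)^{-2}\lesssim L^{-2}K^{-1}.
\end{gather*}
The function $g_2$ vanishes outside $\{|g|>d\}$, and
$|\nabla g_2|\le2|\nabla g|$. By the Sobolev and Cauchy--Schwarz
inequalities,
\[
\|g_2\|_2\lesssim\|\nabla g_2\|_1\lesssim L^{-1}K^{-1/2}.
\]
So the second term on the right of \eqref{source:eq} is $O(K^{-1/2})$,
like the first. For the third, \eqref{b:eq} gives
\[
\Bigl|\int\bb\cdot\nabla g\Bigr|
\le\|\dv\bb\|_2\|g_1\|_2+\|\bb\|_\infty\|\nabla g_2\|_1
\lesssim K^{-1/2}.
\]
Thus $\beta\lesssim K^{-1/2}$. The bound for $\CE$ now follows from
\eqref{error:eq}, Lemma \ref{energy:lem} and $m_1\gtrsim M$.
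\end{proof}

\subsection{Passage to the limit}
\textsl{Step I: factorisation.} Apply Proposition \ref{key:prop} again,
now with the parameters $(\lambda,\delta,\e)$ equal to
$(0,(\theta K)^{-1},\e_1)$. By Lemmas \ref{energy:lem} and
\ref{fine:lem},
\begin{equation}\label{curl:eq}
\curl\bet\ge-C|B_0|-R,\qquad\|R\|_1\lesssim\theta\to0 .
\end{equation}
Since $\int\curl\bet=0$, it follows that $\|\curl\bet\|_1\lesssim1$.
Further, $\|\tilde\nu\|_2\lesssim\theta K^{-1/2}$ and
$\|p\|_1\lesssim\theta^2$. So by part (ii) and \eqref{q:eq},
\begin{equation}\label{T:eq}
\|T-q'\Theta(w,\e_1)\|_1\to0,\qquad
\|(\CD_{\bar z}w-q'\bar w)/m_1\|_1\to0 .
\end{equation}
Let $T_0$ be the mean of $T\in L^2$, and let $S\in H^1(\T)$ solve
$\bar\p S=T-T_0$. Put
\[
U_0=U-\re S,\qquad\zeta=e^{-U_0-S}w=e^{-U}e^{-i\im S}w .
\]
Then $\Delta U_0=\curl\bet$, so $\|\nabla U_0\|_{3/2}\lesssim1$. Also
$\zeta\in H^1$ and $|\zeta|\asymp|w|/m_1\le1$. By \eqref{T:eq},
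\begin{equation}\label{zeta:eq}
\CD_{\bar z}\zeta+\zeta\,\bar\p U_0
=q'\bigl(e^{-2i\im S}\bar\zeta-\Theta(w,\e_1)\zeta\bigr)+T_0\zeta+R',
\qquad\|R'\|_1\to0 .
\end{equation}

\textsl{Step II: compactness.} Take $t$ from Lemma \ref{choice:lem}, and
let $\mathcal X=1+[\zeta]+[S]<\infty$. By Lemma \ref{energy:lem} the
function $\e_1e^{-U}$ is $O(K^{-n})$ in $L^2$ and $O(K^{1/2})$ in $H^1$.
So it is bounded in $H^t$. By homogeneity,
\[
\Theta(w,\e_1)=\Theta\bigl(e^{i\im S}\zeta,\ \e_1e^{-U}\bigr),
\]
and the last argument has length $\asymp1$. Hence $\Theta(w,\e_1)$ and
the bracket in \eqref{zeta:eq} are uniformly bounded, and their
$H^t$-norms are $O(\mathcal X\log K)$. Lemma \ref{star:lem}(i), together
with \eqref{q:eq}, \eqref{T:eq} and \eqref{zeta:eq}, gives
\begin{equation}\label{small:eq}
|T_0|+\|\bar\p S\|_*+\|\CD_{\bar z}\zeta+\zeta\,\bar\p U_0\|_*
=o(1)\,\mathcal X .
\end{equation}
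Since $\ba_0$ and $\nabla U_0$ are bounded in $L^1$, we also have
$\|\bar\p\zeta\|_*\le C+o(1)\mathcal X$. Now Lemma \ref{star:lem}(ii)
yields $\mathcal X\le C+o(1)\mathcal X$. So $\mathcal X$ is bounded, and
\eqref{small:eq} tends to zero.

\textsl{Step III: the limit equation.} Along a subsequence,
$\zeta\to\zeta_\infty$ in $L^3$, and $U_0$ minus its mean converges
weakly in $W^{1,3/2}$ to some $U_\infty$. Since $\e_1/m_1\to0$ in $L^2$,
we have $|\zeta_\infty|\asymp1$ almost everywhere. By \eqref{small:eq}
and \eqref{curl:eq},
\[
\bar\p\zeta_\infty+\zeta_\infty\bar\p U_\infty
=\tfrac12(a_1+ia_2)J\zeta_\infty,\qquad\Delta U_\infty\ge-C|B| .
\]
The first relation shows that $\zeta_\infty\in W^{1,3/2}$. By the
second, the Laplacian of $U_\infty+C\,\CG*|B|$ is bounded below by a
constant. Hence $U_\infty$ is bounded above. Therefore
$w_\infty=e^{U_\infty}\zeta_\infty$ is a nonzero function in
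$W^{1,3/2}\cap L^\infty$, and
\[
\bar\p w_\infty=\tfrac12(a_1+ia_2)Jw_\infty .
\]

The eigenvalues of $J$ are $\pm i$. So some nonzero scalar function
$\psi\in W^{1,3/2}\cap L^\infty$ solves
$\bar\p\psi=\pm\frac i2(a_1+ia_2)\psi$. Write
$a_1+ia_2=\alpha_1+i\alpha_2+2\bar\p\chi$, where $(\alpha_1,\alpha_2)$
is the mean of $\ba$ and $\chi\in W^{1,4}(\T)$. Then
$\psi_1=e^{\mp i\chi}\psi$ solves
$\bar\p\psi_1=\pm\frac i2(\alpha_1+i\alpha_2)\psi_1$. Its Fourier
coefficients vanish except at $\xi=\pm(\alpha_1,\alpha_2)$, and this
point is not in $\Gamma^*$. So $\psi=0$, a contradiction.

This proves Theorem \ref{torus:thm}, and with it Theorem \ref{ac:thm}.
\qed

\section{Proof of Theorem \ref{ex:thm}}\label{ex:sect}

The notation of this section is independent of
Sections \ref{belt:sect} and \ref{proof:sect}. We build the
eigenfunction from Gaussians like those of the lowest Landau level.

\subsection{Two special solutions}
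Let $(\mathsf s,\mathsf c)=(\sinh,\cosh)$ for $H_D$, and
$(\mathsf s,\mathsf c)=(\cosh,\sinh)$ for $H_N$. In both cases
$\mathsf s'=\mathsf c$ and $\mathsf c'=\mathsf s$. Fix $b>0$ and put
\[
\zeta=b-ix,\quad g=e^{(t^2-x^2)/2},\quad
P(x,t)=g\,\mathsf s(\zeta t),\quad Q(x,t)=g\,\mathsf c(2b-\zeta t).
\]
We have $ge^{\pm\zeta t}=e^{ibx}\Phi(x\pm it)$ with the entire function
$\Phi(z)=e^{-ibz-z^2/2}$. Hence $P$ and $Q$ are annihilated by
$(\p_x-ib)^2+\p_t^2$. At $t=1$ we have $2b-\zeta=\bar\zeta$, so
\[
P=g\,\mathsf s(\zeta),\quad\p_tP-P=g\zeta\,\mathsf c(\zeta),\quad
Q=g\,\mathsf c(\bar\zeta),\quad\p_tQ-Q=-g\zeta\,\mathsf s(\bar\zeta).
\]
This gives the identity on which the example rests:
\begin{equation}\label{match:eq}
\bar P(\p_tP-P)+\bar Q(\p_tQ-Q)=0\qquad\text{at }t=1 .
\end{equation}
The ratio $Q/P$ at $t=1$ is smooth, $2\pi$-periodic and nowhere zero.
Write it as
\[
\frac{\mathsf c(b+ix)}{\mathsf s(b-ix)}=\rho(x)e^{i\varphi(x)},
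\qquad\rho>0,
\]
with smooth real $\varphi$. The functions $\rho$ and $\varphi'$ are
periodic, and $\rho\to1$ uniformly as $b\to\infty$.

\subsection{The operator}
Choose real $\beta_1,\beta_2\in C^\infty[0,1]$ with
\[
\beta_j(1)=0,\qquad\beta_j'(1)=1,\qquad
\beta_1'(0)=-b\,\frac{\mathsf s(2b)}{\mathsf c(2b)},\qquad
\beta_2'(0)=0 .
\]
Put $a_2=0$. In the two upper layers define $\om$, $a_1$ and an
auxiliary function $\psi$ by
\[
\begin{array}{c|ccc}
 &\om&a_1&\psi\\ \hline
0<y<1&e^{\beta_1(y)}&b&Q(x,y)\rule{0pt}{2.8ex}\\[2pt]
1<y<2&e^{\beta_2(2-y)}/\rho(x)&b+\varphi'(x)&e^{i\varphi(x)}P(x,2-y)
\end{array}
\]
Inside each layer put $u=\psi/\om$ and $V=-\om\Delta\om$. For $y<0$
extend $\om$ and $V$ evenly and $a_1$ oddly, and set
$u(x,y)=\overline{u(x,-y)}$.

The coefficients are periodic and smooth up to the boundary in each
layer. The field $B$ consists of smooth densities on the lines
$y=0,\pm1$, so it is regular. Taking $b$ large and then
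$\|\beta_j\|_\infty$ small, we get $|\om-1|<\e$.

In each layer $(\nabla-i\ba)^2(\om u)=0$, and therefore
\[
-(\nabla-i\ba)\cdot\om^2(\nabla-i\ba)u+Vu
=-\om(\nabla-i\ba)^2(\om u)+(\om\Delta\om+V)u=0 .
\]
Also $|u|+|\nabla u|\le C(1+|x|)e^{-x^2/2}$ there. It remains to check
the boundary condition, and the continuity of $u$ and $\om^2\p_yu$
across the interfaces. By symmetry we may take $y\ge0$.

\textsl{The line $y=2$.} For $H_D$ we have $P(x,0)=0$, so $u=0$. For
$H_N$ we have $\p_tP(x,0)=0$ and $\beta_2'(0)=0$, so $\p_yu=0$.

\textsl{The line $y=1$.} The two limits of $u$ are $Q$ and
$\rho e^{i\varphi}P$. They are equal and nowhere zero. The quantity
\[
\bar u\,\om^2\p_yu=\bar\psi\,(\p_y\psi-\psi\,\p_y\log\om)
\]
has the limit $\bar Q(\p_tQ-Q)$ from below and $-\bar P(\p_tP-P)$ from
above. These agree by \eqref{match:eq}.

\textsl{The line $y=0$.} The limit of $\om u$ from above is
$g\,\mathsf c(2b)$, which is real. The limit of $\om\p_yu$ is
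\[
-g\zeta\,\mathsf s(2b)-\beta_1'(0)g\,\mathsf c(2b)=ixg\,\mathsf s(2b),
\]
which is purely imaginary. So $u$ and $\p_yu$ match with the extension
$\overline{u(x,-y)}$.

Thus $u$ is a nonzero element of the form domain. Integration by parts
in each layer gives $h[u,\phi]=0$ for every $\phi$ in that domain. Hence
$0$ is an eigenvalue. \qed

\section{General properties of first order systems}\label{gen:sect}

\begin{proof}[Proof of Proposition \ref{key:prop}]
\textsl{Step I: averages.} Let $s_1\ge s_2\ge0$ be the singular values
of the real $2\times2$ matrix $(\re w,\im w)$. After a shift of
$\vartheta$,
\[
|F|^2=A_1\cos^2\vartheta+A_2\sin^2\vartheta,\quad
A_1=s_1^2+\delta^2s_2^2+\e^2,\quad A_2=s_2^2+\delta^2s_1^2+\e^2 .
\]
Here $|F|\le m$, $A_1\ge m^2/2$ and $A_2\ge\max\{\delta^2m^2,\e^2\}$.
Elementary integration gives
\begin{gather}
\lu|F|^{-2}\ru=(A_1A_2)^{-1/2}\lesssim
\min\Bigl\{\frac1{\delta m^2},\frac1{\e m},\frac1{s_1s_2}\Bigr\},
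\label{av1:eq}\\
\lu|F|^{-1}\ru\lesssim\frac{\log(1/\delta)}m,\qquad
\exp\lu\log|F|\ru=\frac{\sqrt{A_1}+\sqrt{A_2}}2 .\label{av2:eq}
\end{gather}

\textsl{Step II: an identity.} Since $\p_\vartheta e=Je$, we have
$\CD F=(\nabla+\ba_0\p_\vartheta)F$. Let $\CD$ act by this formula on
all functions of $(\bx,\vartheta)$. Then
$[\CD_1,\CD_2]=B_0\p_\vartheta$ and $\lu\CD\psi\ru=\nabla\lu\psi\ru$.
Put $X=\CD_zF$ and $Y=\CD_{\bar z}F$. Use the formula
$4\im(\bar c_1c_2)=|c_1-ic_2|^2-|c_1+ic_2|^2$ for the components of
$\CD_jF$ and for $\bar F\cdot\CD_jF$. Differentiation then gives
\begin{equation}\label{id:eq}
\curl\bet=\Bigl\lu|F|^{\lambda-2}\bigl(2\CL(X)-2\CL(Y)
+B_0\im(\bar F\cdot\p_\vartheta F)\bigr)\Bigr\ru,
\end{equation}
where
\begin{align*}
\CL(X)&=|X|^2-\Bigl(1-\frac\lambda2\Bigr)\frac{|\bar F\cdot X|^2}{|F|^2}\\
&=\frac\lambda2|X|^2+\Bigl(1-\frac\lambda2\Bigr)
\frac{|F_1X_2-F_2X_1|^2+\e^2|X|^2}{|F|^2}.
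\end{align*}
The identity \eqref{id:eq} holds for all smooth $w$. It extends to
$w\in H^1$ by approximation, since $|F|\ge\e$. In particular
$\curl\bet\in L^1$.

We have $|\im(\bar F\cdot\p_\vartheta F)|=(1+\delta^2)s_1s_2$. By
\eqref{av1:eq}, the term with $B_0$ contributes $O(m^\lambda|B_0|)$.

\textsl{Step III: the inequality.} The vectors $e$, $Je$ are real and
the coefficients of \eqref{system:eq} are scalar. So
$Y_j=\tilde\nu\bar X_j+r_j$ for $j=1,2$, where
\[
|r_1|\lesssim\vk|F_1|+|\CE|,\qquad|r_2|\lesssim\vk|F_2|+\delta|\CE| .
\]
If $0\le b\le ka+d$ with $a,d\ge0$, then $a^2-b^2\ge ca^2-Cd^2$. We use
this twice. First,
\[
|X|^2-|Y|^2\ge c|X|^2-C(\vk^2|F|^2+|\CE|^2).
\]
Secondly,
\[
|F_1Y_2-F_2Y_1|\le k|F_1X_2-F_2X_1|
+2|F_1||X_2|+|F_1||r_2|+|F_2||r_1| .
\]
Since $|X_2|\le\delta|\CD w|$ and $|F_2|\le\min\{|F|,\delta m\}$, the
last three terms are at most
$C|F|(\delta|\CD w|+\delta\vk m+|\CE|)$. Altogether,
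\[
\CL(X)-\CL(Y)\ge c\lambda|X|^2-C\lambda\vk^2|F|^2
-C\bigl(\delta^2|\CD w|^2+\delta^2\vk^2m^2+\e^2\vk^2+|\CE|^2\bigr).
\]
Multiply by $|F|^{\lambda-2}$ and average. In the negative terms use
$|F|^\lambda\le m^\lambda$ and \eqref{av1:eq}. In the positive term use
$|F|^{\lambda-2}\ge m^{\lambda-2}$ and, by \eqref{system:eq},
\[
\lu|X|^2\ru\ge\tfrac12|\CD_zw|^2\ge c|\CD w|^2-C(\vk^2m^2+|\CE|^2).
\]
This proves (i).

\textsl{Step IV: the case $\lambda=0$.} We have
$\lu|F|^{-2}\bar F\cdot\CD_jF\ru=\p_jU+i\eta_j$. Hence
\[
2T=(\p_1U-\eta_2)+i(\p_2U+\eta_1),
\]
which gives the formula for $\Delta U$. Singular values are Lipschitz
functions of the matrix. So by \eqref{av2:eq}, $e^U\asymp m$, and $e^U$
is a Lipschitz function of $w$, uniformly in $\delta$ and $\e$. Thus the
gradient of $U$ with respect to $w$ is $O(1/m)$. Now
\[
T=2\sum_{j=1}^2\frac{\p U}{\p w_j}\,(\CD_{\bar z}w)_j .
\]
Insert \eqref{system:eq}. The term $q\bar w$ contributes $q\Theta$,
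where $\Theta=\lu|F|^{-2}(\bar F_1^2+\bar F_2^2)\ru$, and the other
terms obey the stated bound. Finally $|\Theta|\le1$ and
$|\nabla\Theta|\lesssim\lu|F|^{-1}\ru$, so \eqref{av2:eq} completes the
proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{star:lem}]
Part (i) holds because $H^t\cap L^\infty$ is a Banach algebra.

To prove (ii), let $N=\|\bar\p\psi\|_*$. Apply the Hahn--Banach theorem
to the diagonal of $H^t\oplus C(\T)$. We get $\bar\p\psi=g_1+g_2$, where
$\|g_1\|_{H^{-t}}\le N$ and $g_2$ is a measure of total variation at
most $N$. With the periodic Cauchy kernel $\mathcal K=4\p\CG$,
\[
\psi=\mathrm{const}+\psi_1+\psi_2,\qquad\psi_j=\mathcal K*g_j .
\]
We have $[\psi_1]\lesssim\|\psi_1\|_{H^{1-t}}\lesssim N$, since $1-t>t$.
Fix $\kappa\in(2t,1)$. Then
$\|\mathcal K(\cdot+\mathbf h)-\mathcal K\|_1\lesssim|\mathbf h|^\kappa$,
so $\|\psi_2(\cdot+\mathbf h)-\psi_2\|_1\lesssim N|\mathbf h|^\kappa$.
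As $\min\{1,a\}^2\le a$, this gives $[\psi_2]^2\lesssim N$. Hence
$[\psi]\lesssim N+N^{1/2}\lesssim1+N$.
\end{proof}

\end{document}
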